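\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\bone}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Almost sure fluctuations of voter model occupation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the voter model the opinion of a fixed site is a nonstationary process, which has long memory in low dimensions. We determine the almost sure size of the fluctuations of its occupation time. For an arbitrary symmetric kernel on $\Z^d$ we give an integral test which is necessary and sufficient for the strong law of large numbers, and we prove that the law of the iterated logarithm holds whenever the strong law does. Every kernel in dimension $d\geq 2$ passes the test. For the nearest neighbor model we also identify the functional limit set.

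\textit{AMS 2020 Subject Classifications:} 60K35, 60F15, 60F17
\end{abstract}

\section{Introduction}

The \textit{voter model} \cite[Chapter V]{Liggett} is the Markov process $(\eta_t)_{t\geq 0}$ on $\{0,1\}^{\Z^d}$ in which the site $y$ adopts the opinion of the site $z$ at rate $p(z-y)$. Here the \textit{kernel} $p$ is a probability distribution on $\Z^d\setminus\{0\}$. We assume that $p$ is symmetric and that its support generates $\Z^d$, and we impose no moment or regularity condition. The initial opinions $\xi_x=\eta_0(x)$ are independent, with $\p(\xi_x=1)=\theta\in(0,1)$.

Our subject is the long time behavior of the paths of the centered \textit{occupation time}
\begin{equation}\label{eq:X}
X(t)=\int_0^t(\eta_s(0)-\theta)\,\dd s .
\end{equation}
Put $\sigma^2(t)=\Var X(t)$. Theorems \ref{thm:slln} and \ref{thm:lil} below show that $X(t)/t\to0$ a.s.\ if and only if
\begin{equation}\label{eq:test-intro}
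\int_1^\infty \exp\left\{-\frac{c\,t^2}{\sigma^2(t)}\right\}\frac{\dd t}{t}<\infty\quad\text{for every } c>0,
\end{equation}
and that in this case
\begin{equation}\label{eq:lil-intro}
\limsup_{t\to\infty}\frac{\pm X(t)}{\sqrt{2\sigma^2(t)\log\log t}}=1\quad\text{a.s.}
\end{equation}
Condition \eqref{eq:test-intro} has the form of Prokhorov's criterion \cite{Prokhorov} for suitably bounded independent summands. It is automatic for $d\geq2$. For $d=1$ it depends on the tail of $p$, and it can fail even when the weak law holds.

The question goes back to the work of Cox and Griffeath \cite{CG} on the nearest neighbor model. They found that $\sigma^2(t)$ has order
\[
t^2,\qquad t^2/\log t,\qquad t^{3/2},\qquad t\log t,\qquad t
\]
for $d=1,2,3,4$ and $d\geq5$, respectively. They proved the strong law and the central limit theorem for $d\geq2$, and showed that both fail for $d=1$. Other initial laws and functionals were treated by Cox \cite{Cox}, large deviations by Bramson, Cox and Griffeath \cite{BCG} and by Maillard and Mountford \cite{MM}, and weak convergence of the paths for $d\geq3$ by Xue \cite{Xue}. These results leave open the exact rate in the strong law. To our knowledge, \eqref{eq:lil-intro} was not known in any dimension, and no criterion for the strong law was available for general kernels.

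The difficulty lies in the strength of the dependence. General laws of the iterated logarithm for associated sequences, such as \cite{Yu}, require summable covariances, which excludes $d\leq4$. In the plane the correlation of $\eta_t(0)$ and $\eta_{2t}(0)$ decays only as $1/\log t$. The central limit theorem in \cite{CG} rests on cumulants of fixed order, whereas \eqref{eq:lil-intro} needs sharp tail bounds at a growing distance from the mean, together with some independence between different time scales.

We use the well-known representation of $X(t)$ as a sum of the initial opinions with random weights. The proof rests on three properties of the weights: they are negatively dependent, the largest $\log\log t$ of them are jointly negligible, and distant time scales are carried by essentially disjoint sets of sites.

We state the results in Section \ref{sec:main} and collect the estimates for the weights in Section \ref{sec:pre}. The three theorems are proved in Sections \ref{sec:slln}, \ref{sec:lil} and \ref{sec:nn}. Appendix A contains an inequality for return probabilities, and Appendix B describes kernels on both sides of the threshold \eqref{eq:test-intro}.

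The letter $C$ stands for a finite constant, not necessarily the same at each appearance, which depends at most on $\theta$ unless stated otherwise. Sums over $x$ run through $\Z^d$, and $|I|$ is the length of an interval $I$.

\section{The almost sure fluctuations}\label{sec:main}

Let $Y$ be the random walk which starts at $0$ and jumps at rate one according to $p$. Put
\[
r(t)=\p(Y_t=0),\quad g(t)=\int_0^t r(u)\,\dd u,\quad m(t)=\int_0^t u\,r(u)\,\dd u,\quad \rho(t)=\frac{m(t)}{t\,g(t)} .
\]
Lemma \ref{lemma:second} gives $\sigma^2(t)\asymp t^2\rho(t)$. As $|X(t)|\leq t$, the weak law of large numbers is equivalent to $\rho(t)\to0$. Moreover, \eqref{eq:test-intro} is equivalent to
\begin{equation}\label{eq:test}
\int_1^\infty e^{-c/\rho(t)}\,\frac{\dd t}{t}<\infty\quad\text{for every } c>0 .
\end{equation}

\begin{theorem}\label{thm:slln}
We have $X(t)/t\to0$ a.s.\ if and only if \eqref{eq:test} holds.
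\end{theorem}

For $t\geq3$ write $\varphi(t)=\sqrt{2\sigma^2(t)\log\log t}$.

\begin{theorem}\label{thm:lil}
If \eqref{eq:test} holds, then
\[
\limsup_{t\to\infty}\frac{X(t)}{\varphi(t)}=1,\qquad \liminf_{t\to\infty}\frac{X(t)}{\varphi(t)}=-1\qquad\text{a.s.}
\]
\end{theorem}

In most cases the test requires no computation.

\begin{corollary}\label{cor:cases}
Condition \eqref{eq:test} holds if $Y$ is transient, or if $r(t)=O(1/t)$. In particular, the conclusion of Theorem \ref{thm:lil} holds for every kernel when $d\geq2$.
\end{corollary}

\begin{proof}
The function $G(t)=g(t)-m(t)/t$ satisfies $0<G\leq g$ and $G'(t)=m(t)/t^2$. If $Y$ is transient, then
\[
\int_1^\infty\rho(t)\frac{\dd t}{t}=\int_1^\infty\frac{G'(t)}{g(t)}\,\dd t\leq\frac{g(\infty)}{g(1)}<\infty .
\]
If $r(t)=O(1/t)$, then $m(t)=O(t)$, so $\rho(t)^2/t=O(G'(t)/G(t)^2)$ is integrable on $(1,\infty)$. Since $\rho\leq1$ and $e^{-c/\rho}\leq2\rho^2/c^2$, \eqref{eq:test} follows in both cases. Finally, $r(t)=O(t^{-d/2})$ by \eqref{eq:fourier} below and the bound $\psi(\vartheta)\geq c_p|\vartheta|^2$ on $[-\pi,\pi]^d$, see \cite[P7.5]{Spitzer}.
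\end{proof}

\begin{remark}
Appendix B gives, for every $\beta>0$, a kernel on $\Z$ with $\rho(t)\asymp(\log\log t)^{-\beta}$. The weak law holds for all these kernels, but the strong law holds only for $\beta>1$. For $\beta<1$ we have $\varphi(t)/t\to\infty$, so the conclusion of Theorem \ref{thm:lil} fails as well.
\end{remark}

For the nearest neighbor model we obtain explicit norming functions and a theorem of Strassen's type \cite{Strassen}. For $u,w\in[0,1]$ put $R_d(u,w)=u\wedge w$ if $d\geq4$, and
\begin{align*}
R_3(u,w)&=\frac{2u^{3/2}+2w^{3/2}-(u+w)^{3/2}-|u-w|^{3/2}}{2(2-\sqrt2)},\\
R_2(u,w)&=\frac{(u+w)^2\log(u+w)+(u-w)^2\log|u-w|-2u^2\log u-2w^2\log w}{4\log2},
\end{align*}
with $0\log0=0$. Let $\mathcal H_d\subset C[0,1]$ be the reproducing kernel Hilbert space of $R_d$. For $d\geq3$ let $\gamma_d=1/g(\infty)$ be the escape probability of simple random walk.

\begin{theorem}\label{thm:nn}
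Let $d\geq2$ and let $p$ be uniform on the $2d$ neighbors of the origin. Almost surely, every sequence $t_n\to\infty$ has a subsequence along which the functions
\[
[0,1]\ni u\mapsto X(ut_n)/\varphi(t_n)
\]
converge uniformly, and the set of all such limits is the closed unit ball of $\mathcal H_d$. Furthermore, as $t\to\infty$,
\begin{equation}\label{eq:var}
\frac{\sigma^2(t)}{\theta(1-\theta)}\sim
\begin{cases}
(2\log2)\,t^2/\log t, & d=2,\\[2pt]
\frac{16}{3}(2-\sqrt2)\left(\frac{3}{2\pi}\right)^{3/2}\gamma_3\,t^{3/2}, & d=3,\\[2pt]
8\pi^{-2}\gamma_4\,t\log t, & d=4,\\[2pt]
2\gamma_d\,m(\infty)\,t, & d\geq5.
\end{cases}
\end{equation}
\end{theorem}

The variance asymptotics are due to Cox and Griffeath \cite{CG}. We recover them while computing the covariance.

\section{Preliminaries}\label{sec:pre}

With $\psi(\vartheta)=\sum_xp(x)(1-\cos(x\cdot\vartheta))$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
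\p(Y_t=x)\leq r(t)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-t\psi(\vartheta)}\,\dd\vartheta .
\end{equation}
Thus $r$ is decreasing, and for $q\geq1$
\begin{equation}\label{eq:doubling}
g(t)\leq g(qt)\leq q\,g(t),\qquad m(t)\leq m(qt)\leq q^2m(t).
\end{equation}
It follows that, for any fixed $q>1$, condition \eqref{eq:test} is equivalent to
\begin{equation}\label{eq:test-sum}
\sum_{j=1}^\infty e^{-c/\rho(q^j)}<\infty\quad\text{for every }c>0 .
\end{equation}
We write $\kappa(t)=t\rho(t)=m(t)/g(t)$.

We use the graphical construction of the model \cite{Liggett}. Each ordered pair $(y,z)$ carries an independent Poisson process of rate $p(z-y)$, at whose points $y$ copies $z$. These processes generate a $\sigma$-algebra $\G$, which is independent of $(\xi_x)$. Tracing the opinion of $y$ at time $s$ back to time $0$ gives the \textit{lineage} of $(y,s)$, and its endpoint $A(y,s)$ is the \textit{ancestor}. Lineages are copies of $Y$ running backward in time. They move independently until they meet, and coincide afterwards. For a bounded interval $I\subset[0,\infty)$ put
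\[
L_I(x)=\int_I\bone(A(0,s)=x)\,\dd s,\qquad v(I)=\E\sum_xL_I(x)^2 .
\]
Only finitely many of the weights $L_I(x)$ are nonzero, and their sum is $|I|$. The increment of $X$ over $I$ is
\begin{equation}\label{eq:repr}
X(I)=\sum_x(\xi_x-\theta)L_I(x).
\end{equation}
For $I=[0,t]$ we write $L_t$ and $v(t)$. Then $\sigma^2(t)=\theta(1-\theta)v(t)$, and this function is increasing.

The first lemma is a version for occupation times of the negative correlation inequalities for coalescing walks of Arratia \cite{Arratia} and of van den Berg and Kesten \cite{BK}.

\begin{lemma}\label{lemma:neg}
Let $I_1,\dots,I_k\subset[0,t]$ be intervals and put $\mathbf L(x)=(L_{I_i}(x))_{i\leq k}$. Let $F:[0,t]^k\to[0,\infty)$ be continuous with $F(0)=1$. Assume that $F$ is nondecreasing in all coordinates, or nonincreasing in all coordinates. Then
\[
\E\prod_xF(\mathbf L(x))\leq\prod_x\E F(\mathbf L(x)).
\]
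\end{lemma}

\begin{proof}
By monotone or bounded convergence it is enough to treat products over a finite set of sites. We may also delete the Poisson processes of all pairs not contained in a large box. Indeed, each lineage visits finitely many sites, so the modified weights converge a.s.\ to the original ones as the box increases.

Let $(\G_s)$ be the filtration of the remaining finitely many Poisson processes, and put
\[
M^x_s=\E[F(\mathbf L(x))\mid\G_s],\qquad \Xi^x_s=\{y:A(y,s)=x\}.
\]
The martingales $M^x$ are bounded, nonnegative and purely discontinuous. For $u\geq s$ the set $\Xi_u^x$ is a function of $\Xi_s^x$ and of the Poisson points after $s$, and this function is increasing in $\Xi_s^x$. Hence
\[
M_s^x=\Phi\big(s,(L_{I_i\cap[0,s]}(x))_{i\leq k},\Xi^x_s\big),
\]
where $\Phi$ is continuous in the first two arguments and monotone in the third.

At a Poisson point at most one site changes its ancestor. Thus one of the sets $\Xi^x$ may lose a site, another gains it, and all the others are unchanged. So at most two of the martingales jump simultaneously, and their jumps have opposite signs. By It\^o's formula, $\prod_xM^x$ is the sum of a martingale and of jump terms of the form
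\[
\Delta M^x_s\,\Delta M^{x'}_s\prod_{x''\neq x,x'}M^{x''}_{s-}\leq0 .
\]
Therefore $\E\prod_xM_t^x\leq\prod_xM_0^x$.
\end{proof}

Because the total weight is deterministic, both tails of $X(I)$ are lower tails of sums of nonnegative terms. This gives a sub-Gaussian bound.

\begin{corollary}\label{cor:subg}
For $y>0$ we have $\p(|X(I)|>y)\leq2\exp\{-y^2/(2v(I))\}$.
\end{corollary}

\begin{proof}
Let $\lambda>0$. By \eqref{eq:repr}, Lemma \ref{lemma:neg} and the inequality $e^{-u}\leq1-u+u^2/2$ for $u\geq0$,
\[
\E e^{-\lambda X(I)}=e^{\lambda\theta|I|}\,\E\prod_x\big(1-\theta+\theta e^{-\lambda L_I(x)}\big)\leq e^{\lambda^2v(I)/2}.
\]
Exchanging the two opinions gives the same bound for $\E e^{\lambda X(I)}$. Now apply Markov's inequality with $\lambda=y/v(I)$.
\end{proof}

By a \textit{path from $(x,s)$} we mean a copy of $x+Y$ running from time $s$ down to time $0$. Let $h_x(a,b)$ be the probability that $Y$ visits $x$ during $[a,b]$. The difference of two independent paths is a copy of $Y$ at double speed. Hence independent paths from $(0,s)$ and $(x,u)$ meet with probability $h_x(|s-u|,s+u)$. In particular,
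\begin{equation}\label{eq:cov}
\E\sum_xL_I(x)L_{I'}(x)=\int_I\int_{I'}h_0(|s-u|,s+u)\,\dd u\,\dd s .
\end{equation}
The strong Markov property at the first visit, together with \eqref{eq:fourier}, gives for every $\tau>0$
\begin{equation}\label{eq:hit}
h_x(a,b)\leq\frac1{g(\tau)}\int_a^{b+\tau}r(w)\,\dd w,\qquad
h_0(a,b)\geq\frac1{g(b)}\int_a^br(w)\,\dd w .
\end{equation}

\begin{lemma}\label{lemma:second}
For $u\in[0,t]$, $x\in\Z^d$ and $I\subset[0,t]$,
\begin{gather}
\int_0^th_x(|s-u|,s+u)\,\dd s\leq18\kappa(t),\label{eq:meet}\\
v(I)\leq18|I|\kappa(t),\qquad v(t)\geq t\kappa(t)/4 .\label{eq:v}
\end{gather}
Moreover, for $1\leq s\leq t$,
\begin{equation}\label{eq:cross}
\E\sum_xL_s(x)L_t(x)\leq C\kappa(s)\sqrt{st}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:hit} with $\tau=t$, the integral in \eqref{eq:meet} is at most
\[
\frac2{g(t)}\int_0^t\int_a^{3t}r(w)\,\dd w\,\dd a\leq\frac{2m(3t)}{g(t)}\leq18\kappa(t).
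\]
By \eqref{eq:cov} this also gives the upper bound in \eqref{eq:v}. For $w\leq t$ the set $\{(s,u)\in[0,t]^2:|s-u|\leq w\leq s+u\}$ has area $2tw-\frac32w^2\geq tw/2$. Thus \eqref{eq:hit} yields $v(t)\geq t\,m(t)/(2g(2t))\geq t\kappa(t)/4$.

To prove \eqref{eq:cross} we integrate $h_0(|w-u|,w+u)$ over $u\leq s$ and $w\leq t$. The range $w\leq2s$ contributes at most $18s\kappa(2s)\leq72s\kappa(s)$. For $w>2s$, \eqref{eq:hit} with $\tau=s$ and Lemma \ref{lemma:return} in Appendix A bound the integrand by
\[
\frac{3s\,r(w/2)}{g(s)}\leq C\,\frac{s\,r(s)}{g(s)}\sqrt{\frac sw}.
\]
This range therefore contributes at most $Cs^2r(s)\sqrt{st}/g(s)$, and $s^2r(s)\leq2m(s)$.
\end{proof}

Next we control the large weights. Let $D_n(t)$ be the sum of the $n$ largest weights $L_t(x)$.

\begin{lemma}\label{lemma:large}
We have
\begin{equation}\label{eq:third}
\E\sum_xL_t(x)^3\leq Ct\kappa(t)^2 .
\end{equation}
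Furthermore, there is an absolute constant $z_0>0$ such that if $n\in\N$ and $z=n\rho(t)\leq z_0$, then
\begin{equation}\label{eq:top}
\p\Big(D_n(t)\geq z^{1/10}\sqrt{n\,t\,\kappa(t)}\Big)\leq e^{-2n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the law of a path from $(0,s)$, integrated over $s\in[0,t]$. Its total mass is $t$. For a fixed path $\omega$ put
\[
K(\omega)=\nu(\{\omega':\omega'\text{ meets }\omega\}).
\]
We first bound the tail of $K$ by Khas'minskii's argument. Let $\omega$ be a random path from $(0,u)$, $u\leq t$, and let $\Delta=18e\kappa(t)$. The value of $K$ on the initial segments of $\omega$ is an increasing adapted process. Stop $\omega$ when this process first exceeds $i\Delta$, which happens exactly on the event $\{K(\omega)>i\Delta\}$. The segment strictly before the stopping time has $K\leq i\Delta$. By the strong Markov property and \eqref{eq:meet}, the value of $K$ on the remaining segment has conditional mean at most $\Delta/e$. Since $K$ is subadditive, Markov's inequality gives
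\[
\p(K(\omega)>(i+1)\Delta)\leq e^{-1}\,\p(K(\omega)>i\Delta),\qquad i=0,1,\dots
\]
Consequently there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:K}
\E\exp\{K(\omega)/(C_0\kappa(t))\}\leq2 .
\end{equation}

Let $\omega_1,\omega_2,\dots$ be independent paths with law $\nu/t$. Their starting times $s_1,s_2,\dots$ are uniform on $[0,t]$. The lineages of the points $(0,s_i)$ can be constructed in law one after another: the $i$th lineage follows $\omega_i$ until it meets an earlier lineage, and then follows that one. Each point of the first $i-1$ lineages lies on one of $\omega_1,\dots,\omega_{i-1}$. So the $i$th ancestor can repeat an earlier one only on the event
\[
E_i=\{\omega_i\text{ meets }\omega_l\text{ for some }l<i\},
\]
and $\p(E_i\mid\omega_1,\dots,\omega_{i-1})\leq t^{-1}\sum_{l<i}K(\omega_l)$. On the other hand, given $\G$, the ancestors of independent uniform times are independent with law $L_t(\cdot)/t$.

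On $E_2\cap E_3$ one of $\omega_1,\omega_2$ meets the other two of the first three paths. Thus
\[
\E\sum_xL_t(x)^3\leq t^3\,\p(E_2\cap E_3)\leq2t\,\E K(\omega_1)^2,
\]
and \eqref{eq:third} follows from \eqref{eq:K}.

If $5n$ sampled ancestors all belong to the $n$ sites of largest weight, then at least $4n$ of the events $E_1,\dots,E_{5n}$ occur. Distinguish whether $\sum_{l\leq5n}K(\omega_l)$ exceeds $yt$ or not. In the first case we use \eqref{eq:K}. In the second we use a union bound over the sets of $4n$ indices and successive conditioning. This gives
\[
\E\,(D_n(t)/t)^{5n}\leq2^{5n}\big(e^{-y/(C_0\rho(t))}+y^{4n}\big).
\]
Take $y=z^{7/8}$. Then $y/\rho(t)=nz^{-1/8}$, so for small $z$ both terms in the bracket are at most $z^{7n/2}$. Hence
\[
\p(D_n(t)\geq z^{3/5}t)\leq2\cdot32^nz^{n/2}\leq e^{-2n}
\]
if $z_0$ is small enough. Finally, $z^{3/5}t=z^{1/10}\sqrt{nt\kappa(t)}$.
\end{proof}

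In order to obtain Theorem \ref{thm:nn} at the same time, we work with linear combinations of increments. A \textit{step function} will mean $f=\sum_{i=1}^ka_i\bone_{(u_{i-1},u_i]}$ with $0=u_0<\dots<u_k=1$ and $|a_i|\leq1$. With $I_i=(tu_{i-1},tu_i]$ and $b>0$ put
\[
X_f(t)=\sum_{i=1}^ka_iX(I_i),\qquad L^f_t=\sum_{i=1}^ka_iL_{I_i},\qquad L^{f,b}_t=\sum_{i=1}^ka_i(L_{I_i}\wedge b),
\]
and let $v_f(t)=\E\sum_xL^f_t(x)^2$. The choice $f=1$ gives back $X$, $L_t$ and $v$. Clearly
\begin{equation}\label{eq:trunc}
|L^f_t|\leq L_t,\qquad|L_t^{f,b}|\leq L_t\wedge kb,\qquad|L^f_t-L_t^{f,b}|\leq(L_t-b)_+ .
\end{equation}

\begin{lemma}\label{lemma:conc}
For $\eps\in(0,1]$ and $b,t>0$,
\[
\p\bigg(\Big|\sum_xL_t^{f,b}(x)^2-v_f(t)\Big|>\Big(\eps+\frac{C\kappa(t)}b\Big)v(t)\bigg)\leq2k^2\exp\left\{-\frac{\eps^2v(t)}{4k^4b^2}\right\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trunc}, \eqref{eq:third} and \eqref{eq:v}, the mean of the sum differs from $v_f(t)$ by at most $2b^{-1}\E\sum_xL_t(x)^3\leq C\kappa(t)v(t)/b$. The sum itself equals $\sum_{i,l}a_ia_lU_{il}$, where
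\[
U_{il}=\sum_x(L_{I_i}(x)\wedge b)(L_{I_l}(x)\wedge b).
\]
The terms of $U_{il}$ are nondecreasing functions of $\mathbf L(x)$ with values in $[0,b^2]$, and $\E U_{il}\leq v(t)$. Lemma \ref{lemma:neg} and the bound $e^u\leq1+u+u^2$ for $|u|\leq1$ give
\[
\E e^{\lambda(U_{il}-\E U_{il})}\leq e^{\lambda^2b^2v(t)},\qquad|\lambda|\leq b^{-2}.
\]
Take $\lambda=\pm\eps/(2k^2b^2)$ to bound $\p(|U_{il}-\E U_{il}|>\eps v(t)/k^2)$, and sum over $i$ and $l$.
\end{proof}

\section{Proof of Theorem \ref{thm:slln}}\label{sec:slln}

Sufficiency is a direct consequence of Corollary \ref{cor:subg}. Necessity requires a substitute for the second Borel--Cantelli lemma. In Lemma \ref{lemma:disjoint} we find disjoint sets of ancestors which carry most of the variance at the times $q^j$. Given $\G$, their contributions are independent. This leads to Lemma \ref{lemma:lower}, which will also give the lower bound in Theorem \ref{thm:lil}.

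In these two lemmas \eqref{eq:test} is not assumed, and $f$ is a step function such that $v_f(t)/v(t)\to\alpha^2$ for some $\alpha>0$. Once $q$ is chosen, we abbreviate $\rho_j=\rho(q^j)$, and similarly $\kappa_j$, $v_j$, $\sigma_j$.

\begin{lemma}\label{lemma:disjoint}
For $\eps\in(0,1)$ there are $B,q\geq4$ and pairwise disjoint $\G$-measurable finite sets $S_j\subset\Z^d$, $j\geq1$, such that $L_{q^j}\leq B\kappa_j$ on $S_j$, and
\[
\p\Big(\sum_{x\in S_j}L^f_{q^j}(x)^2\geq(1-\eps)\alpha^2v_j\Big)\geq1-\frac\eps2
\]
whenever $j$ is large enough and $\rho_j$ is small enough.
\end{lemma}

\begin{proof}
The sets
\[
S_j=\big\{x:\ \kappa_j/B<L_{q^j}(x)\leq B\kappa_j,\ \ L_{q^i}(x)\leq\kappa_i/B\text{ for }1\leq i<j\big\}
\]
are pairwise disjoint. Put $Q_j=\sum_{x\notin S_j}L_{q^j}(x)^2$. Considering the three ways in which a site can fail to be in $S_j$, we get
\[
Q_j\leq\frac{q^j\kappa_j}B+\frac1{B\kappa_j}\sum_xL_{q^j}(x)^3+B^2\kappa_j\sum_{i<j}\frac1{\kappa_i}\sum_xL_{q^i}(x)L_{q^j}(x).
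\]
By \eqref{eq:third}, \eqref{eq:cross} and \eqref{eq:v},
\begin{equation}\label{eq:Q}
\E Q_j\leq C\big(B^{-1}+B^2q^{-1/2}\big)v_j .
\end{equation}
Let $b=B\kappa_j$. On $S_j$ truncation at $b$ has no effect, so by \eqref{eq:trunc}
\[
\sum_{x\in S_j}L^f_{q^j}(x)^2\geq\sum_xL^{f,b}_{q^j}(x)^2-Q_j .
\]
We have $\kappa_j/b=1/B$ and $v_j/b^2\geq1/(4B^2\rho_j)$. Fix $B$ large. By Lemma \ref{lemma:conc}, the sum on the right is at least $(1-\eps/2)\alpha^2v_j$ with probability at least $1-\eps/4$, provided that $j$ is large and $\rho_j$ is small. If $B$ was taken large enough and $q$ is large in terms of $B$, then \eqref{eq:Q} gives $\p(Q_j>\eps\alpha^2v_j/2)\leq\eps/4$.
\end{proof}

We recall two classical facts. The first is Kolmogorov's lower exponential bound \cite[Theorem 5.2.2]{Stout}. For each $\eps>0$ there are $y_0,\delta_0>0$ with the following property. If $Z$ is a finite sum of independent centered variables bounded by $b$ in absolute value, $y\geq y_0$ and $yb\leq\delta_0\sqrt{\Var Z}$, then
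\begin{equation}\label{eq:kolm}
\p\big(Z>y\sqrt{\Var Z}\big)\geq e^{-(1+\eps)y^2/2}.
\end{equation}
The second is the Kochen--Stone lemma \cite{KS}: if $\sum_j\p(E_j)=\infty$, then
\begin{equation}\label{eq:KS}
\p(E_j\text{ infinitely often})\geq\limsup_{n\to\infty}\frac{\big(\sum_{j\leq n}\p(E_j)\big)^2}{\sum_{i,j\leq n}\p(E_i\cap E_j)} .
\end{equation}

\begin{lemma}\label{lemma:lower}
For $\eps\in(0,1/2)$ there are $q\geq4$ and $\delta>0$ with the following property. Let $J\subset\N$, and let $(y_j)_{j\in J}$ be positive numbers such that
\[
y_j\to\infty,\qquad y_j^2\rho_j\leq\delta,\qquad\sum_{j\in J}e^{-(1+\eps)y_j^2/2}=\infty .
\]
Then, with probability at least $1-\eps$,
\[
X_f(q^j)\geq(1-2\eps)\,\alpha\,y_j\,\sigma_j\quad\text{for infinitely many }j\in J .
\]
\end{lemma}

\begin{proof}
Take $B$, $q$ and $S_j$ from Lemma \ref{lemma:disjoint}. Let $\Gamma_j\in\G$ be the intersection of the event in that lemma with $\{\sum_xL_{q^j}(x)^2\leq2v_j/\eps\}$. Since $\rho_j\to0$ along $J$, we may discard finitely many indices and assume that $\p(\Gamma_j)\geq1-\eps$ and $y_j\geq y_0$ for all $j\in J$.

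Put $c_j=e^{-(1+\eps)y_j^2/2}$ and $\Sigma=\sum_{j\in J}c_j\bone(\Gamma_j)$. For every $M>0$,
\[
M\geq\E[\Sigma\,\bone(\Sigma\leq M)]\geq\sum_{j\in J}c_j\big(\p(\Sigma\leq M)-\eps\big),
\]
which forces $\p(\Sigma\leq M)\leq\eps$. Hence $\p(\Sigma=\infty)\geq1-\eps$.

Condition on $\G$, assume that $\Sigma=\infty$, and keep only those $j\in J$ for which $\Gamma_j$ holds. Put $Z_j=\sum_{x\in S_j}(\xi_x-\theta)L^f_{q^j}(x)$ and
\[
F_j=\{Z_j>(1-\eps)\alpha y_j\sigma_j\},\qquad H_j=\{|X_f(q^j)-Z_j|\leq\eps\alpha y_j\sigma_j\}.
\]
The events $F_j$ are conditionally independent, because the sets $S_j$ are disjoint. The conditional variance of $Z_j$ is at least $(1-\eps)\alpha^2\sigma_j^2$, and its terms are bounded by $B\kappa_j$. By \eqref{eq:v},
\[
y_jB\kappa_j/\sigma_j\leq CBy_j\sqrt{\rho_j}\leq CB\sqrt\delta .
\]
So for small $\delta$ we can apply \eqref{eq:kolm}, and $\p(F_j\mid\G)\geq c_j$.

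The event $H_j$ depends only on the opinions outside $S_j$, and Chebyshev's inequality gives $\p(H_j\mid\G)\geq1-2\eps^{-3}(\alpha y_j)^{-2}\to1$. Therefore the events $E_j=F_j\cap H_j$ satisfy
\[
\p(E_j\mid\G)\sim\p(F_j\mid\G),\qquad\p(E_i\cap E_j\mid\G)\leq\p(F_i\mid\G)\,\p(F_j\mid\G)\quad(i\neq j).
\]
By \eqref{eq:KS}, infinitely many of them occur with conditional probability one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slln}]
Corollary \ref{cor:subg} and \eqref{eq:v} give
\[
\p(|X(t)|>\eps t)\leq2\exp\{-\eps^2/(36\rho(t))\}.
\]
If \eqref{eq:test} holds, then by \eqref{eq:test-sum} and the Borel--Cantelli lemma $X(q^j)/q^j\to0$ a.s.\ for each $q>1$. As $X$ is $1$-Lipschitz, $\limsup|X(t)|/t\leq q-1$ a.s. Let $q\downarrow1$.

Conversely, assume that $X(t)/t\to0$ a.s. Bounded convergence and \eqref{eq:v} imply $\rho(t)\to0$. Take $q$ and $\delta$ from Lemma \ref{lemma:lower} with $f=1$, $\alpha=1$ and $\eps=1/4$. If \eqref{eq:test} fails, then the series in \eqref{eq:test-sum} diverges for some $c\in(0,\delta]$. So the lemma applies to $J=\N$ and $y_j=\sqrt{c/\rho_j}$. By \eqref{eq:v}, $y_j\sigma_j\geq\frac12\sqrt{c\,\theta(1-\theta)}\,q^j$. Thus $\limsup X(t)/t>0$ with probability at least $3/4$, a contradiction.
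\end{proof}

\section{Proof of Theorem \ref{thm:lil}}\label{sec:lil}

Lemma \ref{lemma:osc} reduces the upper bound to geometric sequences of times. In Lemma \ref{lemma:step} we split these times into two classes. Where $\rho(t)\log\log t$ is small, we remove the largest weights and obtain a Gaussian tail with the sharp constant. At the remaining times Corollary \ref{cor:subg} is sufficient, by \eqref{eq:test}.

\begin{lemma}\label{lemma:osc}
Almost surely, for every $\delta\in(0,1]$,
\[
\limsup_{t\to\infty}\ \sup_{I\subset[0,t],\ |I|\leq\delta t}\frac{|X(I)|}{\varphi(t)}\leq C\sqrt\delta .
\]
\end{lemma}

\begin{proof}
Let $T=2^j$, and let $I$ be one of the $2^l$ dyadic subintervals of $[0,T]$ of length $2^{-l}T$. By Corollary \ref{cor:subg} and \eqref{eq:v},
\begin{equation}\label{eq:dyadic}
|X(I)|\leq2\sqrt{18\,(l+\log j)\,2^{-l}\,T\kappa(T)}
\end{equation}
except with probability at most $2e^{-2l}j^{-2}$. These probabilities are summable over $I$, $l$ and $j$. So a.s., for all large $j$, \eqref{eq:dyadic} holds for all dyadic subintervals of $[0,T]$.

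Up to its endpoints, an interval $I\subset[0,T]$ of length at most $\delta T$ is a union of nonoverlapping dyadic intervals with $2^{-l}\leq\delta$, at most two for each $l$. Summing \eqref{eq:dyadic} gives
\[
|X(I)|\leq C\big(1+\sqrt{\delta\log j}\big)\sqrt{T\kappa(T)}.
\]
For $t\in(T/2,T]$ we have $T\kappa(T)\leq C\sigma^2(t)$ by \eqref{eq:doubling} and \eqref{eq:v}, while $\log j\sim\log\log t$.
\end{proof}

\begin{lemma}\label{lemma:step}
Assume \eqref{eq:test}. If $f$ is a step function and $v_f(t)/v(t)\to\alpha^2$ for some $\alpha\geq0$, then
\[
\limsup_{t\to\infty}X_f(t)/\varphi(t)=\alpha\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
We start with the upper bound. Fix $\eps\in(0,1/2)$ and $q\in(1,2)$, and put $\alpha'=\alpha+\eps$. For $j\geq2$ write
\[
t=q^j,\qquad n=\lceil\log j\rceil,\qquad y=\alpha'\sigma(t)\sqrt{2n}.
\]
We claim that
\begin{equation}\label{eq:summable}
\sum_j\p\big(X_f(t)>(1+2\eps)y\big)<\infty .
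\end{equation}
Below $\delta\in(0,z_0]$ is taken small in terms of $\eps$, $\theta$ and $f$.

Suppose first that $n\rho(t)>\delta$. Apply Corollary \ref{cor:subg} to each of the $k$ increments in $X_f(t)$. With $c=\alpha'^2\theta(1-\theta)/k^2$ we obtain
\[
\p(X_f(t)>y)\leq2ke^{-cn}\leq2ke^{-c\delta/\rho(t)}.
\]
The sum over these $j$ is finite by \eqref{eq:test-sum}.

Suppose now that $n\rho(t)\leq\delta$, and put $b=\delta^{1/10}\sqrt{t\kappa(t)/n}$. Then
\[
\kappa(t)/b\leq\delta^{2/5},\qquad v(t)/b^2\geq n\delta^{-1/5}/4 .
\]
Use \eqref{eq:top}, and Lemma \ref{lemma:conc} with $\eps^2/3$ in place of $\eps$. For small $\delta$ and large $j$ they show that the event
\[
\Gamma=\Big\{D_n(t)<nb,\ \ \sum_xL_t^{f,b}(x)^2\leq\alpha'^2v(t)\Big\}\in\G
\]
has probability at least $1-(2k^2+1)e^{-2n}$. On $\Gamma$ every weight exceeding $b$ is among the $n$ largest. So, by \eqref{eq:trunc}, the sum $Z=\sum_x(\xi_x-\theta)L_t^{f,b}(x)$ satisfies on $\Gamma$
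\[
|X_f(t)-Z|\leq D_n(t)<nb\leq2\delta^{1/10}\sqrt{n\,v(t)}\leq\eps y .
\]
Let $\lambda=2n/y$. Since $\lambda kb\leq Ck\delta^{1/10}/\alpha'$, we may assume that $e^{\lambda kb}\leq1+\eps$. The inequality
\[
\E e^{u(\xi_0-\theta)}\leq\exp\big\{\tfrac12\theta(1-\theta)u^2e^{|u|}\big\}
\]
then gives $\E[e^{\lambda Z}\mid\G]\leq e^{(1+\eps)n}$ on $\Gamma$. Hence
\[
\p\big(Z>(1+\eps)y\mid\G\big)\leq e^{-(1+\eps)n}\quad\text{on }\Gamma .
\]
As $n\geq\log j$, \eqref{eq:summable} follows.

The function $\varphi$ is increasing and $n\sim\log\log q^j$. For $s\in[q^j,q^{j+1}]$ the points $su_i$ and $q^ju_i$ are at distance at most $(q-1)s$. Thus \eqref{eq:summable} and Lemma \ref{lemma:osc} yield
\[
\limsup_{s\to\infty}X_f(s)/\varphi(s)\leq(1+2\eps)(\alpha+\eps)+Ck\sqrt{q-1}\quad\text{a.s.}
\]
Letting $\eps\downarrow0$ and $q\downarrow1$ proves the upper bound.

If $\alpha=0$, the lower bound follows from the upper bound for $-f$. If $\alpha>0$, take $q$ and $\delta$ from Lemma \ref{lemma:lower}, and put
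\[
J=\{j\geq2:\ 2\rho(q^j)\log j\leq\delta\},\qquad y_j=\sqrt{2(\log j)/(1+\eps)} .
\]
For $j\geq2$ outside $J$ we have $1/j\leq e^{-\delta/(2\rho(q^j))}$. By \eqref{eq:test-sum} these terms have a finite sum, so $\sum_{j\in J}1/j=\infty$. Lemma \ref{lemma:lower} now shows that
\[
\limsup_{t\to\infty}X_f(t)/\varphi(t)\geq(1-2\eps)\alpha/\sqrt{1+\eps}
\]
with probability at least $1-\eps$. Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lil}]
Apply Lemma \ref{lemma:step} to $f=1$ and to $f=-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:nn}}\label{sec:nn}

We first compute the limiting covariance. The local limit theorem gives $r(t)\sim c_dt^{-d/2}$ with $c_d=(d/(2\pi))^{d/2}$. Thus $g(t)\sim\pi^{-1}\log t$ for $d=2$, and $g(t)\to1/\gamma_d$ for $d\geq3$. Put
\[
N(s,s')=\int_0^s\int_0^{s'}\int_{|a-b|}^{a+b}r(y)\,\dd y\,\dd b\,\dd a .
\]
For $s,s'\leq t$ and $\eps>0$, \eqref{eq:cov} and \eqref{eq:hit} with $\tau=\eps t$ give
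\[
\frac{N(s,s')}{g(2t)}\leq\E\sum_xL_s(x)L_{s'}(x)\leq\frac{N(s,s')+\eps t\,m(2t)}{g(\eps t)} .
\]
Since $g$ is slowly varying and $v(t)\asymp t\,m(t)/g(t)$, it follows that for $u,w\in[0,1]$
\begin{equation}\label{eq:N}
\E\sum_xL_{ut}(x)L_{wt}(x)=\frac{N(ut,wt)}{g(t)}+o(v(t)).
\end{equation}

For $d=2,3$, dominated convergence gives
\[
\lim_{t\to\infty}\frac{N(ut,wt)}{c_d\,t^{3-d/2}}=\int_0^u\int_0^w\int_{|a-b|}^{a+b}y^{-d/2}\,\dd y\,\dd b\,\dd a .
\]
The last integral equals $(2\log2)R_2(u,w)$ for $d=2$, and $\frac{16}3(2-\sqrt2)R_3(u,w)$ for $d=3$. For $d\geq4$ we use that the set of $(a,b)\in[0,s]\times[0,s']$ with $|a-b|\leq y\leq a+b$ has area $2y(s\wedge s')+O(y^2)$. Therefore
\[
N(ut,wt)=2(u\wedge w)\,t\,m(2t)+O\Big(\int_0^{2t}y^2r(y)\,\dd y\Big)=\big(2(u\wedge w)+o(1)\big)\,t\,m(t).
\]
Here $m(t)\sim4\pi^{-2}\log t$ for $d=4$, and $m(\infty)<\infty$ for $d\geq5$. Together with \eqref{eq:N} this proves \eqref{eq:var}, and shows that
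\begin{equation}\label{eq:R}
\frac1{v(t)}\,\E\sum_xL_{ut}(x)L_{wt}(x)\to R_d(u,w).
\end{equation}

The passage from linear functionals to the limit set is standard. For a step function $f$ and $h\in C[0,1]$ put $\Lambda_f(h)=\sum_ia_i(h(u_i)-h(u_{i-1}))$, and let $h_f\in\mathcal H_d$ represent $\Lambda_f$ on $\mathcal H_d$. By \eqref{eq:R}, $v_f(t)/v(t)\to\|h_f\|^2$. We work on the almost sure event on which the conclusion of Lemma \ref{lemma:osc} holds, and that of Lemma \ref{lemma:step} holds for all $f$ with rational $a_i$ and $u_i$.

The existence of convergent subsequences follows from Lemma \ref{lemma:osc} and the Arzel\`a--Ascoli theorem. The set $\mathcal K$ of limits is closed in $C[0,1]$, its elements vanish at $0$, and
\begin{equation}\label{eq:support}
\max_{h\in\mathcal K}\Lambda_f(h)=\|h_f\|\quad\text{for all rational }f .
\end{equation}
By continuity, each $h\in\mathcal K$ satisfies $|\Lambda_f(h)|\leq\|h_f\|$ for all step functions. The Riesz representation theorem then gives $h\in\mathcal H_d$ and $\|h\|\leq1$.

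If $h_f\neq0$, the only point of the unit ball at which the maximum in \eqref{eq:support} can be attained is $h_f/\|h_f\|$. These points are dense in the unit sphere of $\mathcal H_d$, so $\mathcal K$ contains the sphere. The space $\mathcal H_d$ is infinite dimensional: the function $R_d(\cdot,w)$ is smooth on $(0,1)$ except exactly at $w$, so these functions, $w\in(0,1)$, are linearly independent. Hence every point of the unit ball is a weak limit of a sequence on the sphere. As $R_d$ is continuous, weak convergence in $\mathcal H_d$ implies uniform convergence. Thus $\mathcal K$ is the whole ball. \qed

\section*{Appendix A: An inequality for return probabilities}

The next bound replaces regularity assumptions on $p$ in the proof of \eqref{eq:cross}. The level set argument is that of Hal\'asz \cite{Halasz}.

\begin{lemma}\label{lemma:return}
For $1\leq t\leq u$ we have $r(u)\leq10\sqrt{t/u}\;r(t)$.
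\end{lemma}

\begin{proof}
Let $\mu$ be the normalized Haar measure on the torus, and put $F(y)=\mu(\psi\leq y)$. Nonempty compact subsets of the torus satisfy $\mu(U+U')\geq1\wedge(\mu(U)+\mu(U'))$, see \cite{Macbeath}. Since $2\psi(\vartheta)=\sum_xp(x)|1-e^{ix\cdot\vartheta}|^2$, the function $\sqrt\psi$ is subadditive. Therefore $F(n^2y)\geq1\wedge nF(y)$ for $n\in\N$.

The mean of $\psi$ is $1$, so $F(y)<1$ for $y<1$. Thus
\[
F(y/n^2)\leq F(y)/n,\qquad y<1 .
\]
For $0<y<1$, taking the largest $n$ with $n^2y<1$ also gives $F(y)\leq1/n\leq2\sqrt y$. The bound $F(y)\leq2\sqrt y$ is trivial for $y\geq1$.

By \eqref{eq:fourier}, $r(t)=\int_0^\infty e^{-y}F(y/t)\,\dd y$. Split the corresponding integral for $r(n^2t)$ at $y=t$. Since $r(t)\geq e^{-t}$, we obtain
\[
r(n^2t)\leq\frac{r(t)}n+\frac2n\int_t^\infty e^{-y}\sqrt{y/t}\,\dd y\leq\frac{r(t)+4e^{-t}}n\leq\frac{5r(t)}n .
\]
Take $n=\lfloor\sqrt{u/t}\rfloor$ and use that $r$ is decreasing.
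\end{proof}

\section*{Appendix B: A borderline example}

Let $d=1$ and $\beta>0$. Let $\ell$ be a positive, continuous, nondecreasing function on $(0,\infty)$ such that
\[
\ell(u)=\exp\big\{(\log u)/(\log\log u)^\beta\big\}
\]
for large $u$. Then $\ell$ is slowly varying. Let $p(x)$ be proportional to $x^{-2}/\ell(|x|)$ for $x\neq0$. Splitting the series for $\psi$ at $|x|=1/|\vartheta|$ and using Karamata's theorem gives $\psi(\vartheta)\asymp|\vartheta|/\ell(1/|\vartheta|)$ near $0$. On the rest of $[-\pi,\pi]$ the function $\psi$ is bounded away from zero.

Define $y=y(t)$ by $y\,\ell(y)=t$, so that $\log y\sim\log t$. By \eqref{eq:fourier}, as $t\to\infty$,
\begin{align*}
m(t)&\asymp\int_0^\pi\big(t\wedge\psi(\vartheta)^{-1}\big)^2\,\dd\vartheta\asymp y\,\ell(y)^2=t\,\ell(y),\\
g(t)&\asymp\int_0^\pi\big(t\wedge\psi(\vartheta)^{-1}\big)\,\dd\vartheta\asymp\ell(y)+\int_1^y\frac{\ell(u)}u\,\dd u\asymp\ell(y)(\log\log y)^\beta,
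\end{align*}
where the last step follows from l'H\^opital's rule. Hence $\rho(t)\asymp(\log\log t)^{-\beta}$, and \eqref{eq:test} holds if and only if $\beta>1$.

\end{document}
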